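\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity away from the boundary without symmetry]
{Rigidity away from the boundary for billiards without symmetry: the optimal exponent and range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be the region between a rotational invariant curve $\alpha$ of a convex billiard and its time reversal. We bound from below the measure of the orbits in $\B$ that are not locally maximizing. A bound linear in the isoperimetric defect was known for centrally symmetric tables with $\alpha$ consisting of $4$-periodic orbits. We allow any table and any $\alpha$ of rotation number less than $1/3$ (less than $1/2$ for symmetric tables). For smooth tables our bound is the fourth root of the defect. The exponent $1/4$ and the threshold $1/3$ are best possible.
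\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Birkhoff billiards in closed convex $C^2$ curves of positive curvature. We ask how much of a region between two invariant curves can be filled by locally maximizing orbits. Bialy \cite{B22} answered this for centrally symmetric tables and the curves of $4$-periodic orbits, and asked whether the symmetry can be dropped and other invariant curves can be used. We show that both are possible, and we find the correct order of the estimate.

Let $\gamma$ be such a curve, with perimeter $P$, area $A$ and isoperimetric defect
$$\D=P^2-4\pi A.$$
Let $s$ be the arclength, $\psi$ the angle of the outer normal, $k$ the curvature, and $\rho=1/k=ds/d\psi$. A point $(s,\delta)$ of the phase cylinder $\mathbf A$ is a chord leaving $\gamma(s)$ at the angle $\delta\in[0,\pi]$ to the tangent. The billiard map $T$ preserves the measure
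$$d\mu=\sin\delta\,ds\,d\delta=\rho\sin\delta\,d\psi\,d\delta.$$
An orbit is \emph{locally maximizing} if each of its finite segments is a local maximum of length among inscribed polygonal lines with the same ends. These orbits form a closed invariant set $\M$, which contains every rotational invariant curve \cite{BT}.

By Birkhoff's theorem a rotational invariant curve $\alpha$ is a graph $\delta=d(\psi)$. If its rotation number is less than $1/2$, then $d<\pi/2$, and reversing time gives a second invariant curve $\bar\alpha=\{\delta=\pi-d(\psi)\}$. Put
$$\B=\{d(\psi)\le\delta\le\pi-d(\psi)\},\qquad \Delta_\B=\B\setminus\M .$$
We allow $d\equiv0$, in which case $\B=\mathbf A$. The theorem of \cite{B22} says that if $\gamma$ is centrally symmetric and $\alpha$ consists of $4$-periodic orbits, then
\begin{equation}\label{old}
\rho_{\max}\,\mu(\Delta_\B)\ge\tfrac3{16}\,\D .
\end{equation}
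We replace these hypotheses by the following one.

\medskip
\noindent{\bf (H)} \emph{The rotation number of $\alpha$ is at most $\nu$, where either $\nu<1/3$, or $\nu<1/2$ and $\gamma$ is centrally symmetric.}
\medskip

Our main results are the next three theorems.

\begin{theorem}\label{main1}
Under {\rm (H)},
\begin{equation}\label{new1}
(\rho_{\max}-\rho_{\min})\,\mu(\Delta_\B)\ge c\,P^{1/2}\,\D^{3/4},
\end{equation}
where $c>0$ depends only on $\nu$ and on an upper bound for $\rho_{\max}/\rho_{\min}$. If $\D/P^2$ is below a threshold depending only on $\nu$, then $c$ depends only on $\nu$.
\end{theorem}

Since $\D\le P^2$, inequality \eqref{new1} implies \eqref{old} up to the value of the constant, and near circles it is stronger by an unbounded factor. In the setting of \cite{B22} our constant is absolute (see the Remark in Section \ref{sec:main1}). For smooth tables the curvature can be removed from the left-hand side.

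\begin{theorem}\label{main2}
There is an integer $l$ with the following property. Assume {\rm (H)}, and let $P=2\pi$, $\rho\ge 1/M$ and $\|\rho(\psi)\|_{C^l}\le M$. Then
\begin{equation}\label{new2}
\mu(\Delta_\B)\ge c\,\D^{1/4},\qquad c=c(\nu,M)>0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{main3}
{\rm (a)} For ellipses of perimeter $2\pi$ with eccentricity tending to $0$, the two sides of \eqref{new1} have the same order, and so do those of \eqref{new2}. Thus neither exponent of $\D$ can be lowered.

{\rm (b)} Without central symmetry, both estimates fail for every $\nu\in(1/3,1/2)$.
\end{theorem}

Rigidity of Hopf type for billiards goes back to \cite{B93}, with another proof in \cite{W}. Quantitative versions were given in \cite{B15,BT} for the whole cylinder and, following \cite{BM}, in \cite{BT} for a region adjacent to the boundary. These bounds are quadratic in the size of the deformation, while \eqref{new2} is its square root. Away from the boundary, \eqref{old} is the result recorded in the survey \cite{BMs}. The preprints \cite{O1,O2} announce a proof of the Birkhoff conjecture for smooth tables integrable near the boundary, and \cite{H} proves local rigidity near noncircular ellipses from an interior band of caustics. Innami's theorem \cite{In} concerns rotation numbers near $1/2$, but it needs convex caustics, which our invariant curves need not have. To our knowledge, even the following qualitative consequence of Theorem \ref{main1} is new.

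\begin{corollary}\label{circle}
Let $\gamma$ be any convex $C^2$ curve of positive curvature, and let $\alpha$ have rotation number less than $1/3$. Then $\B\subset\M$ if and only if $\gamma$ is a circle. In particular, $\B$ is foliated by rotational invariant curves only for circles.
\end{corollary}

\begin{corollary}\label{two}
Estimates \eqref{new1} and \eqref{new2} hold for the region between any two rotational invariant curves with rotation numbers $\nu<1/3$ and $\nu'>1/2$.
\end{corollary}

Indeed, such a region contains $\B\cap\{\delta\le\pi/2\}$, which by time reversal carries half of the measure of $\Delta_\B$.

Several ingredients of the proofs are borrowed. The function $\omega$ and the mirror equation come from \cite{B93,W}, and weights in Hopf's method were used in \cite{B15,BM}. That the $n$-th harmonic of a nearly circular table acts at the rotation numbers $p/n$ is the basis of \cite{RR,ADK}. Detecting islands by conjugate points is the idea of converse KAM theory \cite{MP}. The construction of periodic invariant curves in the absence of conjugate points follows \cite{CS,AABZ}, and the area estimate in Section \ref{sec:rigid} is in the spirit of \cite{BI}.

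\section{Important tools}

\subsection{Support function}
From now on $P=2\pi$, so every chord is shorter than $\pi$. We put the origin at the Steiner point. Then the support function is $h=1+g$, where $g=\sum_{|n|\ge2}\hat g_ne^{in\psi}$, and $\rho=h+h''$. For centrally symmetric $\gamma$ only even $n$ occur. Set
$$\eps=\|g'\|_{L^2},\qquad G=\sqrt{g^2+g'^2}.$$
From $\D=2\pi\int(g'^2-g^2)\,d\psi$ and $\hat g_n=\hat\rho_n/(1-n^2)$ we get
\begin{equation}\label{defect}
\tfrac{3\pi}2\eps^2\le\D\le2\pi\eps^2,\qquad \eps\le C\|g''\|_\infty\le C'(\rho_{\max}-\rho_{\min}).
\end{equation}
Also $\|g\|_\infty\le C\eps$. Together with $g''\ge-h$, this gives $\|G\|_\infty\le C\sqrt\eps$.

We write $(s_j,\delta_j)=T^j(s,\delta)$, with $s_j$ and $\psi_j$ lifted to $\mathbb R$, and $\ell_j$ for the length of the chord from $s_j$ to $s_{j+1}$. Computing the direction of a chord and its distance from the origin at both ends, we obtain
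\begin{equation}\label{map}
\begin{gathered}
\psi_1=\psi+\delta+\delta_1,\\
h(\psi)\cos\delta+h'(\psi)\sin\delta=h(\psi_1)\cos\delta_1-h'(\psi_1)\sin\delta_1 .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{drift}
|\cos\delta_1-\cos\delta|\le G(\psi)+G(\psi_1).
\end{equation}

\subsection{Properties of the invariant curve}\label{sub:curve}
Along $\alpha$ the outgoing and incoming chords turn monotonically. So $\psi\pm d(\psi)$ are nondecreasing, and $d$ is $1$-Lipschitz. By the twist property and induction, an orbit on or below $\alpha$ never overtakes the orbit on $\alpha$ with the same $s_0$. Hence, on or below $\alpha$,
\begin{equation}\label{slow}
\psi_N-\psi_0\le2\pi(N\nu+1),\qquad s_q<s_0+2\pi p\quad\text{if }p/q>\nu .
\end{equation}
The symmetric statements hold on or above $\bar\alpha$.

Fix $\nu<\nu_1<\nu_2<\nu_3$ below the threshold $1/3$ or $1/2$ of (H), and put $I_j=[\pi\nu_j,\pi(1-\nu_j)]$.

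\begin{lemma}\label{strip}
{\rm (a)} If $\eps$ is small in terms of $\nu$, then $\{\delta\in I_1\}\subset\B$.

{\rm (b)} If $n\ge2$ and $\hat g_n\ne0$, then at least $c(\nu)n$ of the angles $\pi p/n$ lie in $I_3$, among them the one with $p=\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
(a) Fix $N>2/(\nu_1-\nu)$. If $\delta\in I_1$ and $\eps$ is small, then \eqref{drift} gives $\delta_j\ge\pi(\nu+\nu_1)/2$ for $0\le j\le N$. Then $\psi_N-\psi_0$ violates \eqref{slow}, so the point lies above $\alpha$. Likewise it lies below $\bar\alpha$.

(b) We have $1/3\le\lfloor n/2\rfloor/n\le1/2$, and in the symmetric case $n$ is even. For large $n$ the count is clear.
\end{proof}

\subsection{Jacobi fields and the function $\omega$}\label{sub:jacobi}
For a variation through orbits, the displacements $v_j=\dot s_j\sin\delta_j$ satisfy the Jacobi equation
\begin{equation}\label{jacobi}
\frac{v_{j-1}+v_j}{\ell_{j-1}}+\frac{v_j+v_{j+1}}{\ell_j}=\frac{2v_j}{\rho_j\sin\delta_j}.
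\end{equation}
The solution with $V_0=0$, $V_1=\ell_0$ is $V_n=\sin\delta_n\,\partial s_n/\partial\delta$. An orbit has \emph{no conjugate points} if $V_n>0$ for all $n\ge1$ at each of its points. Orbits in $\M$ have this property \cite[Theorem 1.1 and its proof]{BT}.

Along such an orbit, the solutions vanishing at time $-N$ and equal to $1$ at time $0$ converge, as $N\to\infty$, to a positive solution $v$. The ratio $v_{j+1}/v_j$ is a measurable function of $(s_j,\delta_j)$. This is Hopf's construction \cite{B93}, and it uses only the recurrence \eqref{jacobi}. The functions
$$a=\frac{\ell_{-1}v_0}{v_{-1}+v_0},\qquad b=\frac{\ell_0v_0}{v_0+v_1}$$
are the distances from $\gamma(s)$ to the focal points on the incoming and outgoing chords. They satisfy
\begin{equation}\label{mirror}
b+a\circ T=\ell_0,\qquad \frac1a+\frac1b=\frac2{\rho\sin\delta}.
\end{equation}
Thus $\frac12\rho\sin\delta<a,b<\pi$ and $\rho\sin\delta\le\sqrt{ab}$. In particular,
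\begin{equation}\label{leb}
d\mu\le\pi\,d\psi\,d\delta\quad\text{on }\M .
\end{equation}

Let $\omega$ be the coordinate of the focal point on the incoming chord, measured from the foot of the perpendicular from the origin. Then
$$\omega=h'\cos\delta+h\sin\delta-a,\qquad \omega\circ T=h'\cos\delta-h\sin\delta+b .$$
By \eqref{mirror}, $a+b=2\rho\sin\delta+Q$ with $Q=(a-b)^2/(a+b)$. So on $\M$ the bounded function $\omega$ satisfies the Riccati equation
\begin{equation}\label{ric}
\omega\circ T-\omega=2g''\sin\delta+Q,\qquad
Q=\frac{(\omega+\omega\circ T-2g'\cos\delta)^2}{a+b},
\end{equation}
where
\begin{equation}\label{ab}
0\le Q\le a+b=2h\sin\delta+\omega\circ T-\omega\le2\pi .
\end{equation}

\section{Proof of Theorem \ref{main1}}\label{sec:main1}

We treat separately tables near a circle and far from it.

\begin{proposition}\label{near}
Assume {\rm (H)}. There are $\eps_0,c>0$, depending only on $\nu$, such that $\eps\le\eps_0$ implies $\|g''\|_\infty\,\mu(\Delta_\B)\ge c\,\eps^{3/2}$.
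\end{proposition}

\begin{proposition}\label{far}
Assume {\rm (H)}, $1/K\le\rho\le K$ and $\eps\ge\eps_0>0$. Then $\mu(\Delta_\B)\ge c(\nu,K,\eps_0)>0$.
\end{proposition}

By \eqref{defect}, these two propositions give Theorem \ref{main1}.

\medskip
\noindent{\bf Remark.} In the setting of \cite{B22}, inequality \eqref{old} can replace Proposition \ref{far}. Indeed, the mean of $\rho$ is $1$, so $\eps\ge\eps_0$ implies $\rho_{\max}\le C(\rho_{\max}-\rho_{\min})$. Hence the constant in \eqref{new1} is absolute in that setting.

\begin{proof}[Proof of Proposition \ref{near}]
Constants in this proof depend only on $\nu$. Put $B=2\|g''\|_\infty\mu(\Delta_\B)$. We assume that
$$B\le\eta\,\eps^{3/2},\qquad 0<\eps\le\eta^2,$$
and reach a contradiction for small $\eta$.

Let $\phi$ be supported in $\{\delta\in I_1\}$, with $|\phi|\le1$. Multiply \eqref{ric} by $\phi$ and integrate over $\M$. The invariance of $\mu$ and Lemma \ref{strip}(a) give
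\begin{equation}\label{test}
\Big|\int_{\mathbf A}2g''\phi\sin\delta\,d\mu+\int_\M Q\phi\,d\mu-\int_\M(\omega\circ T)(\phi-\phi\circ T)\,d\mu\Big|\le B .
\end{equation}

\underline{Step 1. An energy estimate.}
Take a smooth function $0\le\chi(\delta)\le1$ supported in $I_1$ and equal to $1$ on $I_2$. Put
$$\E=\|g''\|_{L^2}^2+\int_\M Q\chi^2\,d\mu .$$
By \eqref{ric} and \eqref{ab}, both $|\omega|$ and $|\omega\circ T|$ are at most $C(\sqrt Q+|g'|+|g''|)$. With \eqref{leb} this yields
\begin{equation}\label{omegaL2}
\|\chi\,\omega\|_{L^2(\M)}+\|\chi\,(\omega\circ T)\|_{L^2(\M)}\le C\sqrt\E .
\end{equation}
Apply \eqref{test} to $\phi=\chi^2$. The first integral is a positive constant times $\int g''\rho\,d\psi=\|g''\|_{L^2}^2-\eps^2$. The third integrand is
$$(\chi-\chi\circ T)\big(\chi\,(\omega\circ T)+(\chi\omega)\circ T\big),$$
and $\|\chi-\chi\circ T\|_{L^2(\M)}\le C\eps$ by \eqref{drift} and \eqref{leb}. So $\E\le C(B+\eps^2+\eps\sqrt\E)$, and therefore
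\begin{equation}\label{energy}
\E\le C\eta\,\eps^{3/2},\qquad \|G\|_\infty\le C(\eps\|g''\|_{L^2})^{1/2}\le C\eps^{7/8}.
\end{equation}

\underline{Step 2. Resonant test functions.}
Let $2\le n\le\eps^{-1/4}$ and $\hat g_n\neq0$. Put $\sigma=\sqrt{n\eps}$ and
$$\phi=e^{-in\psi}\theta(\delta),\qquad
\theta(\delta)=\sum_{\pi p/n\in I_3}\Big(1-\frac n\sigma\Big|\delta-\frac{\pi p}n\Big|\Big)_+ .$$
By Lemma \ref{strip}(b), $\int\theta\sin^2\delta\,d\delta\ge c\sigma$. Moreover,
$$\int g''\rho\,e^{-in\psi}d\psi=-2\pi n^2\hat g_n+O(\E).$$
So the first integral in \eqref{test} has modulus at least $c\sigma n^2|\hat g_n|-C\E$. The second has modulus at most $\E$.

For the third, let $J$ be the $C\eps^{7/8}$-neighborhood of the support of $\theta$. It lies in $I_2$, and its measure is at most $2\sigma+Cn\eps^{7/8}\le C\sigma$. By \eqref{drift} and \eqref{energy}, $\phi-\phi\circ T$ vanishes unless both $\delta$ and $\delta_1$ are in $J$. On the support of $\theta$, the number $2n\delta$ is within $2\sigma$ of $2\pi\mathbb Z$. Hence
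\begin{align*}
|\phi-\phi\circ T|&\le|\theta(\delta_1)-\theta(\delta)|+\theta(\delta)\,|e^{-in(\delta+\delta_1)}-1|\\
&\le C\Big(\sigma+\frac n\sigma\big(G(\psi)+G(\psi_1)\big)\Big)1_J(\delta)\,1_J(\delta_1).
\end{align*}
By \eqref{leb} and invariance, the $L^2(\M)$ norm of the last expression is at most $C\sqrt\sigma\,(\sigma+n\eps/\sigma)=2C\sigma^{3/2}$. Now \eqref{test}, \eqref{omegaL2} and \eqref{energy} give
$$n^2|\hat g_n|\le C\Big(\frac{B+\E}\sigma+\sqrt{\E\sigma}\Big)\le C\sqrt\eta\,\eps\,n^{1/4}.$$

\underline{Step 3. Summation.}
We use this bound for $n\le\eps^{-1/4}$ and \eqref{energy} for larger $n$:
$$\eps^2=4\pi\sum_{n\ge2}n^2|\hat g_n|^2\le C\eta\,\eps^2\sum_{n\ge2}n^{-3/2}+\eps^{1/2}\|g''\|^2_{L^2}\le C\eta\,\eps^2 .$$
This is impossible for small $\eta$.
\end{proof}

Proposition \ref{far} follows by compactness from a rigidity theorem, which we need for tables with $h\in C^{1,1}$ and $1/K\le\rho\le K$ almost everywhere. For such a table, $T$ is a homeomorphism of the closed cylinder. It is locally bi-Lipschitz in the interior and preserves $\mu$. It is differentiable wherever $\psi(s)$ is differentiable at both ends of the chord, so \eqref{jacobi} is valid along almost every orbit.

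\begin{theorem}\label{rigid}
Let $\gamma$ be such a table, and let $\alpha$ be a continuous invariant graph in the closed cylinder satisfying {\rm (H)}. If $\partial s_n/\partial\delta\ge0$ almost everywhere in $\B$ for every $n\ge1$, then $\gamma$ is a circle.
\end{theorem}

The proof is given in the next section.

\begin{proof}[Proof of Proposition \ref{far}]
Suppose that tables $\gamma_i$ with invariant graphs $d_i$ satisfy the assumptions, and that $\mu(\Delta_{\B_i})\to0$. Along a subsequence, $h_i\to h$ in $C^1$ and $d_i\to d$ uniformly. The limit has $h\in C^{1,1}$, $1/K\le\rho\le K$ and $\eps\ge\eps_0$. The maps $T_i$ converge uniformly to its billiard map. So the graph of $d$ is invariant, and it satisfies (H) by \eqref{slow}.

Take a compact rectangle in the interior of $\B$. It lies in $\B_i$ for large $i$. On it, the functions $s_n^{(i)}$ converge uniformly to $s_n$, and the curvature bounds make them uniformly Lipschitz. Also $\partial s_n^{(i)}/\partial\delta>0$ outside a set whose measure tends to $0$. Passing to the weak limit, we get $\partial s_n/\partial\delta\ge0$ almost everywhere. By Theorem \ref{rigid} the limit is a circle, contradicting $\eps\ge\eps_0$.
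\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{sec:rigid}

We first construct invariant curves of periodic orbits, which shows that $\gamma$ has constant width. Then we estimate the perimeter of the $3$-periodic orbits from below by dynamics and from above by geometry. The two estimates are compatible only for a circle.

\medskip
\underline{Step 1. Periodic invariant curves.}
By Fubini's theorem and continuity, each $s_n$ is nondecreasing on every vertical segment of $\B$. It is in fact strictly increasing. If $s_n$ were constant on an interval, then $\delta_n$ would be strictly monotone there, and by the twist property one of $s_{n-1},s_{n+1}$ would decrease.

Let $r=p/q\in(\nu,1-\nu)$, not necessarily in lowest terms. By \eqref{slow} and its counterpart for $\bar\alpha$, for every $s$ there is exactly one billiard segment with $s_0=s$ and $s_q=s+2\pi p$, and it lies in $\B$. By Birkhoff's classical argument, a longest polygonal line with these ends and with $0\le s_{j+1}-s_j\le2\pi$ is a billiard segment. So our segment is the unique longest one. Consequently its length $\Pi(s)$ is a $C^1$ function, with $\Pi'=\cos\delta_q-\cos\delta_0$.

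At a minimum point of $\Pi$ the segment closes up into a periodic orbit. Its $n$-fold repetition is the unique billiard segment for $(np,nq)$ with its ends, so it is the longest. A competitor is obtained by repeating $n$ times the polygon through a maximum point of $\Pi$ and changing a bounded number of vertices at the ends. Hence $n\min\Pi\ge n\max\Pi-C$ for all $n$, and $\Pi$ is constant.

Thus all these segments are periodic. They form a continuous invariant graph $\alpha_r=\{\delta=d_r(s)\}$, and $d_r$ increases with $r$. Let $\beta(r)=\Pi/q$ be the mean length of their chords; up to sign this is Mather's $\beta$-function \cite{Si}.

For $r=1/2$, a $2$-periodic orbit passes through every point. So $d_{1/2}\equiv\pi/2$, the table has constant width $2$, and $\beta(1/2)=2$. A centrally symmetric curve of constant width is a circle. From now on we may therefore assume that $\nu<1/3$.

\medskip
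\underline{Step 2. The area between two invariant curves.}
Put $\Lambda=\int_\gamma\sqrt k\,ds=\int_0^{2\pi}\sqrt\rho\,d\psi$.

\begin{lemma}\label{area}
Let $1/3\le r<r'\le1/2$ be rational, and let $\mathcal R$ be the region between $\alpha_r$ and $\alpha_{r'}$. Then
$$\mu(\mathcal R)\le\tfrac12\Lambda^2(r'-r)\sin\pi r' .$$
\end{lemma}

\begin{proof}
Let $N$ be a common denominator of $r$ and $r'$, and let $\langle\cdot\rangle$ be the $\mu$-average over $\mathcal R$. Along a vertical segment of $\mathcal R$, the point $s_N$ makes $N(r'-r)$ full turns. So $\int\sqrt{k_N}\,(\partial s_N/\partial\delta)\,d\delta=N(r'-r)\Lambda$. Integrating against $\sqrt{k_0}\,ds$ gives
\begin{equation}\label{X}
\langle X\rangle=\frac{N(r'-r)\Lambda^2}{\mu(\mathcal R)},\qquad
X=\frac{\sqrt{k_0k_N}\;V_N}{\sin\delta_0\sin\delta_N}.
\end{equation}
Along almost every orbit in $\mathcal R$ all $V_n$, $n\ge1$, are nonnegative. They are then positive, because by \eqref{jacobi} a nonzero solution changes sign where it vanishes. So the positive solution $v$ of Subsection \ref{sub:jacobi} exists, and $\log(v_1/v_0)=\log\big((a\circ T)/b\big)$ is bounded on $\mathcal R$. The Wronskian $(V_{j+1}v_j-V_jv_{j+1})/\ell_j$ equals $v_0$ for all $j$. Hence
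$$V_N=\sum_{j=0}^{N-1}\ell_j\,\frac{v_0v_N}{v_jv_{j+1}} .$$
By invariance, the average of $\log\big(v_0v_N/(v_jv_{j+1})\big)$ is $(N-2j-1)\langle\log(v_1/v_0)\rangle$. These numbers sum to zero. The inequality of arithmetic and geometric means and \eqref{mirror} now give
$$\langle\log (V_N/N)\rangle\ge\langle\log\ell_0\rangle\ge\langle\log2\sqrt{ab}\rangle\ge\langle\log(2\rho\sin\delta)\rangle .$$
Using Jensen's inequality twice, we obtain
$$\log\langle X\rangle\ge\langle\log X\rangle\ge\Big\langle\log\frac{2N}{\sin\delta}\Big\rangle\ge\log\frac{2N}{\sin\langle\delta\rangle}.$$
Finally, $2N\langle\delta\rangle=\langle\psi_N-\psi_0\rangle\le2\pi Nr'$, so $\langle\delta\rangle\le\pi r'\le\pi/2$. Comparison with \eqref{X} proves the lemma.
\end{proof}

Let $S(r)=\int\cos d_r\,ds$ be the area between $\alpha_r$ and $\alpha_{1/2}$. Summing Lemma \ref{area} over fine partitions of $[r,1/2]$ gives $S(r)\le\frac{\Lambda^2}{2\pi}\cos\pi r$.

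Along a vertical segment of $\mathcal R$, the total length of the first $N$ chords has differential $\cos\delta_N\,ds_N\le\cos d_r(s_N)\,ds_N$. Therefore $\beta(r')-\beta(r)\le S(r)(r'-r)$. Summing again,
$$2-\beta(1/3)\le\frac{\Lambda^2}{2\pi}\int_{1/3}^{1/2}\cos\pi r\,dr=(2-\sqrt3)\Big(\frac\Lambda{2\pi}\Big)^2 .$$
Put $\Theta=\frac1{2\pi}\int(\rho-1)^2d\psi$. Constant width means that $\rho(\psi+\pi)=2-\rho(\psi)$. So the Cauchy--Schwarz inequality gives
$$\Big(\frac\Lambda{2\pi}\Big)^2\le\frac1{2\pi}\int\Big(\frac{\sqrt\rho+\sqrt{2-\rho}}2\Big)^2d\psi
=\frac1{2\pi}\int\frac{1+\sqrt{1-(\rho-1)^2}}2\,d\psi\le1-\frac\Theta4 .$$
We conclude that
\begin{equation}\label{lower}
\frac{\beta(1/3)}{\sqrt3}\ge1+\frac{2-\sqrt3}{4\sqrt3}\,\Theta\ge1+0.0386\,\Theta .
\end{equation}

\medskip
\underline{Step 3. Triangles in a curve of constant width.}
Identify the plane with $\mathbb C$, and let $\zeta=e^{2\pi i/3}$. Any triple of points can be written as
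$$w_j=w^{(0)}+w^{(1)}\zeta^j+w^{(2)}\zeta^{-j},\qquad j=0,1,2.$$

\begin{lemma}\label{three}
If $|\xi|=t\le1$, then $\frac13\sum_j|1+\xi\zeta^j|\le m(t)$, where
$$m(t)=1+\frac{t^2}{2-t+2\sqrt{1-t+t^2}} .$$
Moreover $m(t)\le1+t^2/3$ for $t\le1$, and $m(t)\le1+0.3\,t^2$ for $t\le1/3$.
\end{lemma}

\begin{proof}
Let $t>0$. The numbers $x_j=|1+\xi\zeta^j|^2$ are at most $(1+t)^2$, and $\sum x_j$ and $\sum x_j^2$ depend only on $t$. Let $f$ be the quadratic polynomial that agrees with $\sqrt x$ at $(1+t)^2$, and together with its derivative at $1-t+t^2$. The third derivative of $\sqrt x$ is positive, so $\sqrt x\le f(x)$ on $[0,(1+t)^2]$. The sum $\sum f(x_j)$ depends only on $t$. At $\xi=t$ it equals $1+t+2\sqrt{1-t+t^2}=3m(t)$.

The denominator in $m(t)$ is at least $3$, because $2\sqrt{1-t+t^2}\ge1+t$. For $t\le1/3$ it is at least $5/3+\sqrt3>10/3$.
\end{proof}

Since the width is constant,
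$$\gamma(\psi)=(h+ih')e^{i\psi}=e^{i\psi}+E(\psi),\qquad
E(\psi)=\sum_{n\text{ odd},\ |n|\ge3}\frac{\hat\rho_n}{n+1}\,e^{i(n+1)\psi},$$
and $E$ is $\pi$-periodic. Let $E^{(1)}(\theta)$ and $E^{(2)}(\theta)$ be the coefficients of the triple $E(\theta+2\pi j/3)$. The function $E^{(2)}$ consists of the terms with $n\equiv1\pmod 6$. For these $|n+1|\ge4$, and $-n$ is not among them. So the mean of $|E^{(2)}|^2$ is at most $\Theta/32$. Replacing $\theta$ by $\theta+\pi$ if necessary, we find $\theta$ such that
\begin{equation}\label{theta}
\kappa^2:=|E^{(2)}(\theta)|^2\le\Theta/32,\qquad \operatorname{Re}\big(e^{-i\theta}E^{(1)}(\theta)\big)\le0 .
\end{equation}

The triangles $(w_0,w_1,w_2)$ of $\alpha_{1/3}$ are positively oriented, so $|w^{(2)}|<|w^{(1)}|$. As $w_0$ runs over $\gamma$, the coefficient $w^{(1)}$ therefore has the same winding number as $w_1-w_0$, namely $1$. Choose a triangle with $w^{(1)}=xe^{i\theta}$, $x>0$. Put $y=|w^{(2)}|$ and $t=y/x<1$. The sides of this triangle are $\sqrt3\,x\,|1+\xi\zeta^j|$ for some $\xi$ with $|\xi|=t$. By \eqref{lower} and Lemma \ref{three},
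\begin{equation}\label{per}
1\le\beta(1/3)/\sqrt3\le x\,m(t).
\end{equation}
The longest side is at least $\sqrt3\,x\sqrt{1+t+t^2}$, and it is at most the diameter $2$. Hence $3(1+t+t^2)\le4(1+t^2/3)^2$, that is, $3t+\frac13t^2-\frac49t^4\le1$. The left-hand side increases on $[0,1]$ and exceeds $1$ at $t=1/3$. So $t<1/3$, and \eqref{per} gives $x\ge30/31$.

Now use the diameter again. The vectors $u_j=w_j-\gamma(\theta+\pi+2\pi j/3)$ satisfy $|u_j|\le2$. By \eqref{theta},
$$|u^{(1)}|\ge x+1,\qquad |u^{(2)}|\ge y-\kappa .$$
Take the Hermitian product of $(u_j)$ with the triple $e_1\zeta^j+\lambda e_2\zeta^{-j}$, where $0\le\lambda\le1/3$ and $e_1,e_2$ are unit vectors in the directions of $u^{(1)},u^{(2)}$. Lemma \ref{three} gives
$$x+1+\lambda(y-\kappa)\le2m(\lambda)\le2+0.6\,\lambda^2 .$$
The choice $\lambda=0$ shows that $x\le1$, so $y<1/3$. Then $\lambda=(y-\kappa)_+/1.2$ is allowed, and it gives $x\le1-(y-\kappa)_+^2/2.4$. We substitute this into \eqref{per} and maximize over $y$:
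$$\frac{\beta(1/3)}{\sqrt3}\le x+\frac{0.3\,y^2}x\le1+0.31\,y^2-\frac{(y-\kappa)_+^2}{2.4}\le1+\frac{0.31}{0.256}\,\kappa^2\le1+0.0379\,\Theta .$$
Together with \eqref{lower}, this forces $\Theta=0$. So $\gamma$ is a circle, and Theorem \ref{rigid} is proved. \qed

\section{Proof of Theorem \ref{main2}}

By Proposition \ref{far} we may assume that $\tau=\sqrt\eps$ is positive and small. By \eqref{defect}, we must show that $\mu(\Delta_\B)\ge c\tau$. We write $O^*(\tau^a)$ for a quantity bounded by $C\tau^{a-C_0/l}$, where $C_0$ is an absolute constant and $C$ depends on $\nu,M,l$. The integer $l$ is fixed at the end.

Interpolation between $H^1$ and $H^{l+1}$ gives $\|g\|_{C^3}\le C\eps^{1-3/l}=O^*(\tau^2)$. We claim that
\begin{equation}\label{omegasup}
\omega=O^*(\tau)\quad\text{on }\M .
\end{equation}
Consider points where $\omega$ tends to its supremum, or where $\omega\circ T$ tends to its infimum. There $\omega\circ T-\omega\le o(1)$, so by \eqref{ric} both $Q$ and $|\omega\circ T-\omega|$ are at most $2\|g''\|_\infty+o(1)$. The formula for $Q$ then bounds $\omega+\omega\circ T$, and \eqref{omegasup} follows.

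The next lemma says that a resonant island is almost disjoint from $\M$.

\begin{lemma}\label{island}
Let $\delta_*=\pi p/q\in I_3$, with $p/q$ in lowest terms and $q=O^*(1)$. Put $F=\sum_{q|n}\hat g_ne^{in\psi}$, and assume that $\tau^2/\max F=O^*(1)$. Then the set
$$\mathcal O=\Big\{\tfrac12(\delta-\delta_*)^2+F(\psi)\le\tfrac12\max F\Big\}$$
satisfies $\mu(\M\cap\mathcal O)=O^*(\tau^{7/6})$.
\end{lemma}

\begin{proof}
\underline{Step 1. Averaging.}
Take a point of $\M$ with $\delta-\delta_*=O^*(\tau)$. By \eqref{map}, for $0\le j\le q$,
$$\delta_j=\delta+O^*(\tau^2),\qquad \psi_j=\psi+2j\delta+O^*(\tau^2).$$
Note that $F(\psi)=\frac1q\sum_{j<q}g(\psi+2j\delta_*)$. Sum the second equation of \eqref{map} over $q$ steps. The terms $g\cos\delta$ telescope, and we get
$$\delta_q-\delta=-2qF'(\psi)+O^*(\tau^3).$$
By \eqref{ric}, \eqref{ab} and \eqref{omegasup}, at each of these steps $\omega$ changes by $O^*(\tau^2)$ and $Q=2\omega^2/\sin\delta_*+O^*(\tau^3)$. So
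$$\omega\circ T^q-\omega=2q\big(F''(\psi)\sin\delta_*+\omega^2/\sin\delta_*\big)+O^*(\tau^3).$$
Introduce
$$Y=\frac{\delta-\delta_*}\tau,\qquad Z=\frac\omega{\tau\sin\delta_*},\qquad U=\frac F{\tau^2}.$$
Then $T^q$ moves the point $(\psi\bmod2\pi,Y,Z)$ by $2q\tau\,\xi+O^*(\tau^2)$, where
$$\xi=Y\partial_\psi-U'\partial_Y+(U''+Z^2)\partial_Z .$$

Let $\bar\mu$ be the restriction of $\mu/\tau$ to $\M$. By \eqref{leb}, $d\bar\mu\le\pi\,d\psi\,dY$. Suppose that a function $\Psi(\psi,Y,Z)$ is supported where $Y=O^*(1)$, and that for $Z=O^*(1)$ its derivatives up to order two are $O^*(\sigma^{-2})$, where $0<\sigma\le1$. Taylor's formula and the invariance of $\bar\mu$ under $T^q$ give
\begin{equation}\label{inv}
\int\xi\Psi\,d\bar\mu=O^*(\tau\sigma^{-2}).
\end{equation}

\underline{Step 2. A Hopf identity.}
Put $H=\frac12Y^2+U$ and $W=ZY-U'$. Direct computation gives
$$\xi H=0,\qquad \xi W=ZW,\qquad \xi(YW)=W^2 .$$
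Let $\chi$ be a fixed smooth cutoff function of $H/\max U$, equal to $1$ for $H\le\frac12\max U$ and to $0$ for $H\ge\frac34\max U$. Applying \eqref{inv} to $\Psi=\chi^2YW$, with $\sigma=1$, we get
\begin{equation}\label{Wsmall}
\int\chi^2W^2\,d\bar\mu=O^*(\tau).
\end{equation}

\underline{Step 3. Turning points.}
Let $x\in(0,2\pi)$ be the angle $\psi$ measured from a maximum point of $U$. Near that point $\chi$ vanishes, so $\Psi=\chi^2x\tanh(Y/\sigma)$ is smooth on the cylinder. By \eqref{inv},
$$\int\chi^2Y\tanh(Y/\sigma)\,d\bar\mu\le2\pi\int\frac{\chi^2|U'|}{\sigma\cosh^2(Y/\sigma)}\,d\bar\mu+O^*(\tau\sigma^{-2}).$$
Now $|U'|\le|W|+|Z||Y|$. By \eqref{Wsmall} and the Cauchy--Schwarz inequality, the term $|W|$ contributes $O^*(\sqrt{\tau/\sigma})$. The term $|Z||Y|$ contributes $O^*(\sigma)$. With $\sigma=\tau^{1/3}$, the right-hand side is $O^*(\tau^{1/3})$.

On $\mathcal O\cap\{|Y|\ge\tau^{1/6}\}$ the integrand on the left is at least $c\tau^{1/6}$. The set $\{|Y|\le\tau^{1/6}\}$ has $\bar\mu$-measure at most $C\tau^{1/6}$. Hence $\bar\mu(\mathcal O)=O^*(\tau^{1/6})$, as required.
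\end{proof}

It remains to choose the resonances. Let $n_0\ge2$ maximize $n^{7/4}|\hat g_n|$, and call the maximum $\Gamma$. Then $\eps^2\le4\pi\Gamma^2\sum n^{-3/2}$, so $\Gamma\ge c\tau^2$. Since $|\hat g_n|\le Cn^{-l-2}$, we also have $n_0=O^*(1)$.

The number of $p$ coprime to $n_0$ with $\pi p/n_0\in I_3$ is $(1-2\nu_3)\varphi(n_0)+O(\sqrt{n_0})$, where $\varphi$ is Euler's function. If $n_0$ exceeds a constant depending on $\nu$, this is at least $n_0^{7/8}$, and we use all these fractions $p/n_0$. Otherwise we use the single fraction $\lfloor n_0/2\rfloor/n_0$, reduced to lowest terms, which is allowed by Lemma \ref{strip}(b). In both cases we have at least $cn_0^{7/8}$ fractions, with denominator $q$ dividing $n_0$ and $q\ge cn_0$.

For each of them, the nonnegative function $\max F-F$ has mean $\max F$ and $n_0$-th Fourier coefficient $-\hat g_{n_0}$. Together with the choice of $n_0$, this gives
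$$\Gamma n_0^{-7/4}\le\max F\le\|F\|_\infty\le C\,\Gamma n_0^{-7/4}.$$
So Lemma \ref{island} applies. Furthermore,
$$\mu(\mathcal O)\ge c\int_0^{2\pi}\sqrt{(\max F-2F)_+}\,d\psi\ge c\,\frac{2\pi\max F}{\sqrt{3\|F\|_\infty}}\ge c'\sqrt\Gamma\,n_0^{-7/8}.$$
The sets $\mathcal O$ have height $O^*(\tau)$, and their central lines are at least $\pi/n_0$ apart. For large $l$ and small $\tau$ they are therefore disjoint, and by Lemma \ref{strip}(a) they lie in $\B$. Adding their contributions,
$$\mu(\Delta_\B)\ge c\sqrt\Gamma-O^*(\tau^{7/6})\ge c'\tau-C\tau^{7/6-C_0/l}.$$
For $l$ large and $\tau$ small this is at least $c'\tau/2$. \qed

\section{Proof of Theorem \ref{main3}}

(a) Consider an ellipse of small eccentricity $e$. Every line that misses the segment between the foci is tangent to a confocal ellipse, and so belongs to $\M$. By Crofton's formula the remaining lines have measure $O(e)$. Thus $\mu(\Delta_\B)=O(e)$ for every $\alpha$. On the other hand, $\D\asymp e^4$ and $\rho_{\max}-\rho_{\min}\asymp e^2$.

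(b) We use the KAM theorem with its measure estimate (\cite{Po}; see \cite{Sh} for maps). Let an exact symplectic analytic map be $\eta$-close to an integrable twist map on a fixed complex neighborhood of a closed annulus. Then, for small $\eta$, rotational invariant curves fill the annulus up to a set of measure $O(\sqrt\eta)$.

Take $h=1+t\cos3\psi$ with small $t>0$. Fix $1/3<\nu_0<\nu$, and consider the annulus $\pi\nu_0\le\delta\le\pi(1-\nu_0)$. In the standard symplectic coordinates on the space of lines, $T$ is an analytic perturbation of the billiard map of the circle. Its term of order $t$ contains only the harmonics $\pm3$. The corresponding divisors $e^{\pm6i\delta}-1$ do not vanish for $\pi/3<\delta<2\pi/3$. So one step of averaging conjugates $T$ on this annulus to an $O(t^2)$ perturbation of the integrable map.

Hence invariant curves fill the annulus up to measure $O(t)$. Let $\alpha$ be one of them with rotation number near $(\nu_0+\nu)/2$. Then $\mu(\Delta_\B)=O(t)$. Since $\D\asymp t^2$ and $\rho_{\max}-\rho_{\min}=16t$, each of \eqref{new1} and \eqref{new2} would give $\mu(\Delta_\B)\ge c\sqrt t$. \qed

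\section{Discussion}

The cleanest statement would be $\mu(\Delta_\B)\ge c(\nu)P^{1/2}\D^{1/4}$ for all $C^2$ tables. We have not proved this. Theorem \ref{main2} needs a bound on derivatives of the curvature, and with curvature bounds alone Theorem \ref{main1} gives only the power $\D^{3/4}$. Also, our constants are computable near the circle, but far from it they come from compactness, whereas the constant in \eqref{old} is explicit.

The proof of Theorem \ref{rigid} applies equally when $\alpha$ consists of $3$-periodic orbits, by taking $\alpha_{1/3}=\alpha$. So a table with invariant curves of $2$- and $3$-periodic orbits is a circle, provided that all orbits between them are locally maximizing. Without this proviso the question has been studied for deformations of the circle \cite{KK}.

Beyond the rotation number $1/3$ our estimates fail, but Corollary \ref{circle} may still be true. By Step 1 of Section \ref{sec:rigid}, a counterexample would have constant width. We do not know whether a noncircular table of constant width can be integrable in a neighborhood of its $2$-periodic orbits.

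\end{document}
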